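\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\tb{\mathit{tb}}
\def\ct{\mathit{ct}}
\def\ch{\operatorname{ch}}
\def\cl{\operatorname{cl}}
\def\mer{\mathfrak{m}}
\def\bnu{{\boldsymbol{\nu}}}
\def\Mk{\#^k(S^1\times S^2)}

\begin{document}

\title[HOMFLY-PT invariants and contact surgery]{On HOMFLY-PT invariants, Legendrian links, and contact surgery}
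\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lavrov and Rutherford expressed the HOMFLY-PT invariant of $S^1\times S^2$ through ruling polynomials and deduced an estimate for the Thurston-Bennequin number. We extend their relation to $\Mk$ for all $k$. We then construct HOMFLY-PT invariants satisfying the same estimate for every tight lens space and for every manifold obtained from $\Mk$ by contact surgery with coefficients less than $-1$. The invariants are Laurent series in $a^{-1}$, given by an infinite Kirby color. The Thurston-Bennequin estimate itself forces the series to converge. For Legendrian surgery on stabilized links, the extremal coefficient is a finite sum of ruling polynomials of satellites.
\end{abstract}

\maketitle

\section{Introduction}

This paper relates HOMFLY-PT invariants to Legendrian links in a large class of closed contact $3$-manifolds. We begin with the notation needed to state the results.

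Set $\K=\Q(a,s)$, $z=s-s^{-1}$ and $\delta=(a-a^{-1})/z$. The {\it HOMFLY-PT skein module} $S(M)$ of an oriented $3$-manifold is the $\K$-vector space spanned by isotopy classes of oriented framed links, the empty link included, subject to three relations:
\begin{enumerate}
\item[(i)] $L_+-L_-=zL_0$ for each skein triple;
\item[(ii)] a positive twist in the framing multiplies a link by $a$;
\item[(iii)] a split $0$-framed unknot multiplies a link by $\delta$.
\end{enumerate}
We regard $\K$ as a subfield of $\F=\Q(s)((a^{-1}))$, and write $\deg$ for the highest power of $a$ in an element of $\F$, with $\deg 0=-\infty$. A {\it HOMFLY-PT invariant} of $M$ is a $\K$-linear map $f:S(M)\to\F$ with $f(\emptyset)=1$. Legendrian links always carry the contact framing.

Gilmer and Zhong \cite{GZ1,GZ2} proved that $\Mk$ has exactly one HOMFLY-PT invariant. For $k=1$, the main theorem of Lavrov and Rutherford \cite{LR} identifies its values on Turaev's basis with $2$-graded ruling polynomials. It follows that $f(L)$ equals the ruling polynomial $R^2_L(z)$ plus negative powers of $a$, for every Legendrian link $L$. They asked whether connections of this kind exist in more general contact manifolds. Our first result treats all $k$.

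\begin{theorem}\label{thm:sum}
Let $f$ be the HOMFLY-PT invariant of $\Mk$. Every Legendrian link $L$ in the tight contact structure satisfies
\[
f(L)\in R^2_L(z)+a^{-1}\,\Z[z^{\pm1}][[a^{-1}]]\qquad\text{and}\qquad \deg f(L)\le -|r(L)|,
\]
where $r(L)$ is the rotation number.
\end{theorem}

The proof gives a finite formula for $f(L)$. Series cannot be avoided: for $k\geq2$ the invariant is not a Laurent polynomial (Example \ref{ex:pole}).

In other manifolds the skein module can be infinite dimensional, so a suitable invariant has to be found. For a null-homologous Legendrian link $L$, let $r_{\min}(L)$ be the minimum of $|r(L,\Sigma)|$ over classes $\Sigma\in H_2(M,L)$ with boundary $[L]$. This is simply $|r(L)|$ when $c_1(\xi)$ is torsion.

\begin{definition}
A HOMFLY-PT invariant $f$ of $M$ is a {\it Bennequin invariant} for the contact structure $\xi$ if $\deg f(L)\le0$ for all Legendrian links $L$. It is {\it strong} if also $\deg f(L)\le-r_{\min}(L)$ whenever $L$ is null-homologous.
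\end{definition}

For a null-homologous framed link with self-linking number $w(L)$, the series $\widetilde f_L=a^{-w(L)}f(L)$ depends only on the unframed link type. A strong Bennequin invariant therefore gives the estimate
\begin{equation}\label{eq:est}
\tb(L)+r_{\min}(L)\le-\deg\widetilde f_L .
\end{equation}
An overtwisted structure has no Bennequin invariant, since the boundary of an overtwisted disk has value $\delta$, of degree $1$.

Call a contact surgery on a Legendrian link {\it sufficiently negative} if each coefficient is either less than $-1$, or is negative and belongs to a component that is stabilized in the complement of the others. Coefficients are rational and are measured against the contact framing. Any tight structure is allowed on the new solid tori.

\begin{theorem}\label{thm:main}
The following contact manifolds have strong Bennequin invariants, and hence satisfy \eqref{eq:est}:
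\begin{enumerate}
\item[(a)] the result of any sufficiently negative contact surgery on a Legendrian link in $\Mk$, $k\ge0$;
\item[(b)] every lens space, with any tight contact structure.
\end{enumerate}
\end{theorem}

For instance, (a) applies to $S^3_{p/q}(K)$ for every knot $K$ and every slope $p/q<\overline{\tb}(K)-1$. If rotation numbers are ignored, the construction can be iterated from any starting point.

\begin{theorem}\label{thm:closed}
The class of closed contact $3$-manifolds that have a Bennequin invariant is closed under connected sum and under sufficiently negative contact surgery.
\end{theorem}

Corollary \ref{cor:ruling} extends the ruling formula of Theorem \ref{thm:sum} to Legendrian surgeries on stabilized links. One would like Theorem \ref{thm:closed} to allow the coefficient $-1$ on an arbitrary knot, since this would cover all Stein fillable manifolds. We neither prove nor disprove that statement; see Remark \ref{rem:end}.

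To our knowledge, HOMFLY-PT estimates for $\tb$ were previously known in $\R^3$ \cite{FT}, in the solid torus \cite{CG,R2}, in $S^1\times S^2$ \cite{LR}, and, by work of Cornwell \cite{C}, in universally tight lens spaces. In $\Mk$, Leverson \cite{Le} studied rulings, and a bound from Khovanov homology appears in \cite{MMSW}.

Several of our tools are borrowed. Cutting along spheres is from \cite{GZ2}, and computing rulings from tangles is as in \cite{Su,Ha}. The fusion proof of handle slide invariance is standard for finite Kirby colors; see \cite{Bl}. The Gaussian weight in Section \ref{sec:lens} comes from the Chern-Simons matrix model for lens spaces \cite{AKMV,St}. Surgery series that converge for negative framings occur in a different setting in \cite{GPPV}, and Ren and Willis \cite{RW} use Legendrian cables to control the $2$-handle formula for skein lasagna modules.

Sections \ref{sec:skein} and \ref{sec:leg} collect background on skein modules and on Legendrian links. Section \ref{sec:sum} treats connected sums and proves Theorem \ref{thm:sum}. Section \ref{sec:lens} treats the lens spaces $L(n,n-1)$, which need a separate argument. In Section \ref{sec:surgery} we construct the surgery series, prove Theorems \ref{thm:main} and \ref{thm:closed}, and give examples.

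\section{Background on skein modules}\label{sec:skein}

\subsection{Handle attachments}
Suppose $M'$ is obtained from $E$ by attaching $2$-handles and $3$-handles. Then $S(M')$ is the quotient of $S(E)$ by the following {\it slide relations} \cite[Section 2]{GZ1}. Divide an attaching curve $\gamma\subset\partial E$ into arcs $\gamma'$ and $\gamma''$, framed by $\partial E$. For each tangle in $E$ with the same two endpoints, the closures by $\gamma'$ and by $\gamma''$ are declared equal.

\begin{theorem}[\cite{GZ2}]\label{thm:GZ}
Inclusion induces an isomorphism $S(M_1)\otimes S(M_2)\cong S(M_1\#M_2)$. The space $S(\Mk)$ is one-dimensional and is spanned by $\emptyset$.
\end{theorem}

We write $\langle L\rangle$ for the invariant of links in $S^3$.

\subsection{The solid torus}
The space $\C=S(S^1\times D^2)$ is a commutative algebra. For $j>0$, let $A_j$ be the closure of the braid $\sigma_1\cdots\sigma_{j-1}$ and let $A_{-j}$ be its reverse. The monomials in the $A_{\pm j}$ form Turaev's basis of $\C$.

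Let $h_j$ be the closure of the symmetrizer in the Hecke algebra on $j$ strands, and let $h_j^*$ be its reverse. Put $H(t)=\sum_{j\geq0} h_jt^j$. Define $P_j$ by $\log H(t)=\sum_{j>0} P_jt^j/j$, and let $P_{-j}$ be its reverse. Morton \cite{M} showed that
\begin{equation}\label{eq:AH}
1+z\sum_{j>0}A_jt^j=\frac{H(st)}{H(s^{-1}t)},\qquad \langle P_j\rangle=\frac{a^j-a^{-j}}{s^j-s^{-j}},
\end{equation}
where $\langle\cdot\rangle$ is the multiplicative evaluation on a $0$-framed unknot. The mirror map inverts $a$ and $s$ and fixes all $P_j$. Let $\C_0=\Q(s)[P_j: j\neq0]$. By \eqref{eq:AH}, Turaev's basis lies in $\C_0$.

A {\it color} is a pair of partitions $\nu=(\lambda,\mu)$. Put $|\nu|=|\lambda|+|\mu|$ and $\alpha(\nu)=|\lambda|-|\mu|$. Let $\ct(\nu)$ be the sum of the contents of all boxes of $\lambda$ and $\mu$. Hadji and Morton \cite{HM} define $Q_\nu$ as a determinant in the $h_j$ and $h_j^*$. We use the following properties; see \cite{HM,K} and \cite[Sections 2 and 5]{LR}.
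\begin{itemize}
\item[(Q1)] The $Q_\nu$ form a $\Q(s)$-basis of $\C_0$. Reversing orientations interchanges $\lambda$ and $\mu$.
\item[(Q2)] $Q_\nu$ is a $\Q(s)$-linear combination of products of closed positive braids and their reverses. Each product has winding number $\alpha(\nu)$.
\item[(Q3)] If $P_j$ has weight $|j|$, then $Q_\nu$ is $Q_{\lambda,\emptyset}Q_{\emptyset,\mu}$ plus terms of weight less than $|\nu|$.
\item[(Q4)] For $N\geq|\nu|$, the substitution $P_j\mapsto x_1^j+\dots+x_N^j$ takes $Q_\nu$ to the irreducible character of $GL_N$ with highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$.
\end{itemize}
Define
\[
d_\nu=\langle Q_\nu\rangle,\qquad \theta_\nu=a^{|\nu|}s^{2\ct(\nu)},\qquad w_\nu=d_\nu/\theta_\nu .
\]
By (Q3) and \eqref{eq:AH}, $w_\nu\in\Q(s)[a^{-1}]$. By the hook-content formula its constant term is
\[
\overline w_\nu=\prod_{x}\frac{s^{-\ct(x)}}{s^{h(x)}-s^{-h(x)}}\neq0 .
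\]
Here $x$ runs over the boxes of $\lambda$ and $\mu$, and $h(x)$ is the hook length.

\subsection{The skein category}
Tangles modulo (i)--(iii) form a ribbon category, whose additive idempotent completion we use. The next theorem gathers known facts. Parts (1)--(3) can be found in \cite{Br}, together with \cite{K}, and part (4) in \cite{AM,HM}.

\begin{theorem}\label{thm:cat}
\begin{enumerate}
\item The category is semisimple. Its simple objects $V_\nu$ are indexed by colors and have endomorphism ring $\K$. The closure of $V_\nu$ in $\C$ is $Q_\nu$. The unit is $V_{\emptyset,\emptyset}$, and a single strand is $V=V_{(1),\emptyset}$.
\item $V\otimes V_\nu$ is the sum, without multiplicities, of those $V_{\nu'}$ for which $\nu'$ arises by adding a box to $\lambda$ or removing a box from $\mu$. We write $\nu\to\nu'$ in this case.
\item The tangles joining the empty set to $n$ positive and $n'$ negative points span a space of dimension $n!$ if $n=n'$, and $0$ otherwise.
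\item A positive twist acts on $V_\nu$ by $\theta_\nu$. A $0$-framed meridian acts by a scalar $c_\nu$, and $c_\nu\ne\delta$ unless $\nu=(\emptyset,\emptyset)$.
\end{enumerate}
\end{theorem}

The twist formula for $\mu=\emptyset$ is in \cite{AM}. The general case follows because $V_\nu$ is the summand of $V_{\lambda,\emptyset}\otimes V_{\emptyset,\mu}$ that does not factor through fewer strands, and the double braiding is the identity on this summand.

\section{Legendrian links and ruling polynomials}\label{sec:leg}

\subsection{Fronts and normal rulings}
We draw Legendrian links in $\R^3$ and in $J^1(S^1)$ by their fronts. The rotation number is half the number of downward cusps minus half the number of upward cusps. A crossing of two strands with the same horizontal direction is positive.

A {\it $2$-graded normal ruling} \cite{ChP} pairs the points of the front on each generic vertical line. Paired strands must have opposite directions, and the pairing varies continuously away from cusps and crossings. Two strands meeting at a cusp are paired, and two strands meeting at a crossing are not. At a crossing, the pairing either follows the strands, or is the same pairing of vertical positions on both sides. In the second case the crossing is a {\it switch}, and the two pairs involved must not be interlaced. The ruling polynomial is
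\[
R^2_L(z)=\sum_{\text{rulings}}z^{\#\text{switches}-\#\text{right cusps}}.
\]

\begin{theorem}[\cite{FT,R1,CG,R2}]\label{thm:known}
\begin{enumerate}
\item For a Legendrian link $L\subset\R^3$, $\langle L\rangle$ lies in $\Z[z^{\pm1},a^{-1}]$, has degree at most $-|r(L)|$, and has constant term $R^2_L(z)$.
\item For a Legendrian link $L\subset J^1(S^1)$, every coefficient of $L$ in Turaev's basis has degree at most $-|r(L)|$.
\end{enumerate}
\end{theorem}

\subsection{Legendrian links and $1$-handles}
By \cite[Theorem 2.2]{G}, a Legendrian link in $\Mk$ can be put in {\it standard form}. This is a front in a rectangle, whose endpoints form $k$ blocks on the left edge and $k$ matching blocks on the right edge. Rotation numbers are computed by the same cusp count. For a ruling we also require that strands paired at an edge lie in the same block, and that matching blocks have the same pairing; compare \cite{Le}.

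Gompf's argument takes place near the $1$-handles. It therefore also applies to the handle forming a contact connected sum $M_1\#M_2$. There a link enters the two feet of the handle, which lie in Darboux charts, along horizontal strands.

\subsection{Contact surgery}
A standard neighborhood $\N$ of a Legendrian knot is a neighborhood of the zero section in $J^1(S^1)$, with the product framing equal to the contact framing. Patterns $X\in\C$ thus give satellites $\Lambda(X)$. By (Q2), $\Lambda(Q_\nu)$ is a $\Q(s)$-linear combination of Legendrian satellites whose patterns have no cusps. These can be placed arbitrarily close to $\Lambda$.

Contact $(-1/n)$-surgery replaces $\N$ by a standard neighborhood $\N'$ of another Legendrian knot. The case $n=1$ is {\it Legendrian surgery}. We need two standard facts about it.
\begin{itemize}
\item[(S1)] Any Legendrian link can be Legendrian isotoped out of $\N'$. Indeed, it generically misses the core, and a contact flow pushes it away from the core.
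\item[(S2)] The trivialization of $\xi|_\N$ given by the direction of the core extends from $\partial\N$ over $\N'$. Indeed, on the boundary it is homotopic to the direction of the Legendrian ruling curves, a description that is the same from both sides. Compare \cite[Proposition 2.3]{G}.
\end{itemize}

For $n\ge2$, let $Y_n$ be the result of contact $(-1/(n-1))$-surgery on the Legendrian unknot with $\tb=-1$. This is the lens space $L(n,n-1)$. Call a Legendrian link {\it stabilized} if it is obtained from another Legendrian link by stabilizing every component.

\begin{lemma}\label{lem:chain}
A sufficiently negative contact surgery on $(M,\xi)$ is a Legendrian surgery on a stabilized, possibly empty, link in $M\#Y_{n_1}\#\cdots\#Y_{n_l}$ for some $l\geq0$. Every tight lens space has such a description with $M=S^3$.
\end{lemma}

\begin{proof}
Write a negative coefficient on a knot $K$ as
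\[
e_1+1-\cfrac{1}{e_2-\cfrac1{e_3-\cdots}},\qquad e_i\le-2 .
\]
By \cite{DG1}, the surgery is Legendrian surgery on knots $K_1,K_2,\dots$, where $K_1$ is $K$ stabilized $|e_1+2|$ times, and $K_i$ is a push-off of $K_{i-1}$ stabilized $|e_i+2|$ times. After Legendrian surgery on a knot, its push-off is Legendrian isotopic to a standard meridian \cite{DG2}. So for $i\geq2$ we may take $K_i$ to be a small standard meridian of $K_{i-1}$, stabilized $|e_i+2|$ times.

A coefficient less than $-1$ has $e_1\le-3$. Hence $K_1$ is stabilized in both cases of the definition. The remaining unstabilized knots form a split union of chains of standard unknots. By the same description, surgery on such a chain with $n-1$ members is connected sum with $Y_n$. Perform these surgeries first.

Every tight lens space is Legendrian surgery on a chain of unknots, each standard or stabilized \cite{Gi,Ho}. The same argument applies to that chain.
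\end{proof}

\section{The HOMFLY-PT invariant of connected sums}\label{sec:sum}

\subsection{Legendrian caps}
Fix $2n$ horizontal strands, $n$ in each direction. Below, $\rho,\tau,\pi$ range over the $n!$ pairings that match oppositely directed strands. Let $i(\rho)$ be the number of interlaced pairs of pairs in $\rho$.

Let $B_\rho$ be a front to the left of the strands that joins them according to $\rho$. We choose it to consist of $n$ arcs, each with one left cusp, where two arcs cross once if they are interlaced and are otherwise disjoint. (Draw semicircles and turn their leftmost points into cusps.) Let $B'_\rho$ be its reflection, oriented so as to close the strands on the right. If the cusps of $B'_\rho$ contribute $\kappa(\rho)$ to the rotation number, then those of $B_\rho$ contribute $-\kappa(\rho)$. Define matrices
\[
G_{\rho\tau}=\langle B_\rho\cup B'_\tau\rangle,\qquad C_{\rho\pi}=\sum z^{\#\text{switches}},
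\]
where the sum is over the rulings of $B_\rho$ that end in the pairing $\pi$.

\begin{lemma}\label{lem:gram}
The matrix $C$ is invertible over $\Z[z]$, and $G$ is invertible over $\Z[z^{\pm1}][[a^{-1}]]$. The constant term of $G^{-1}$ is $z^n(CC^T)^{-1}$, and
\[
\deg(G^{-1})_{\tau\rho}\le-|\kappa(\tau)-\kappa(\rho)| .
\]
\end{lemma}

\begin{proof}
Follow a ruling of $B_\rho$ from left to right. The number of interlacings is unchanged at cusps and switches, and changes by one at every other crossing. There are $i(\rho)$ crossings in all. So a ruling with a switch ends in some $\pi$ with $i(\pi)<i(\rho)$. There is exactly one ruling without switches, and it ends in $\rho$. Thus $C$ is unitriangular.

A ruling of $B_\rho\cup B'_\tau$ is a pair of rulings of the halves that agree in the middle. By Theorem \ref{thm:known}(1), $G$ has entries in $\Z[z^{\pm1},a^{-1}]$ and constant term $G_0=z^{-n}CC^T$. Hence
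\[
G^{-1}=\sum_{j\geq0}(1-G_0^{-1}G)^jG_0^{-1}.
\]
The matrices $A$ with $\deg A_{\rho\tau}\le-|\kappa(\rho)-\kappa(\tau)|$ form a ring, by the triangle inequality, and this ring is closed under limits. It contains $G$, by Theorem \ref{thm:known}(1). In particular $G_0$ is block diagonal with respect to $\kappa$, so the ring also contains $G_0^{-1}$. It therefore contains $G^{-1}$.
\end{proof}

Now let a Legendrian link $L$ run through a $1$-handle along such strands. Let $L_{\tau\rho}$ be the Legendrian link obtained by cutting the strands and closing the two sets of ends with $B'_\tau$ and $B_\rho$. It avoids the handle, is homologous to $L$, and satisfies
\begin{equation}\label{eq:rot}
r(L_{\tau\rho})=r(L)+\kappa(\tau)-\kappa(\rho)
\end{equation}
with respect to any trivialization of $\xi$ that is standard near the handle.

\begin{lemma}\label{lem:cut}
In the skein module, $L=\sum_{\tau,\rho}(G^{-1})_{\tau\rho}L_{\tau\rho}$. If the two directions occur unequally often in the handle, then $L=0$.
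\end{lemma}

\begin{proof}
Decompose the strands in the handle into simple objects. A meridian around them acts on a summand $V_\nu$ by $c_\nu$. It also acts by $\delta$, because it can be pulled off across the belt sphere. By Theorem \ref{thm:cat}(4), only trivial summands contribute. There are none in the unbalanced case.

In the balanced case the $B_\rho$ are linearly independent, as $G$ is invertible. By Theorem \ref{thm:cat}(3) they form a basis of the morphisms from the unit. Consider $\sum(G^{-1})_{\tau\rho}B'_\tau B_\rho$, with tangles composed from left to right. It factors through copies of the unit and fixes each $B_\pi$. So it is the projection onto the trivial summands.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sum}}
Put $L$ in standard form. If some block is unbalanced, then $f(L)=0$ and $L$ has no rulings. Otherwise apply Lemma \ref{lem:cut} at every handle. Let $\tau,\rho,\pi$ now be $k$-tuples of pairings, let $G$ and $C$ be the tensor products of the matrices for the handles, and let $n$ and $\kappa$ be the corresponding sums. We obtain
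\begin{equation}\label{eq:formula}
f(L)=\sum_{\tau,\rho}(G^{-1})_{\tau\rho}\,\langle L_{\tau\rho}\rangle ,
\end{equation}
where each $L_{\tau\rho}$ is a Legendrian link in $\R^3$. Thus $f(L)\in\Z[z^{\pm1}][[a^{-1}]]$. By Lemma \ref{lem:gram}, Theorem \ref{thm:known}(1) and \eqref{eq:rot}, each summand has degree at most
\[
-|\kappa(\tau)-\kappa(\rho)|-|r(L_{\tau\rho})|\le-|r(L)| .
\]

Let $W_{\pi\pi'}$ be the weighted count of rulings of the front in the rectangle, with pairing $\pi$ on the right edge and $\pi'$ on the left edge. Then $R^2_L=\operatorname{tr}W$ and $R^2_{L_{\tau\rho}}=z^{-n}(CWC^T)_{\tau\rho}$. Since $CC^T$ is symmetric, the constant term of \eqref{eq:formula} is
\[
\operatorname{tr}\big((CC^T)^{-1}CWC^T\big)=\operatorname{tr}W=R^2_L(z). \qed
\]

\begin{remark}
For $k=1$ this recovers the main theorem of \cite{LR}. The argument of Lemma \ref{lem:cut} gives $f(Q_\nu)=0$ for $|\nu|>0$, so $f$ takes values in $\Q(s)$ on $\C_0$. On Turaev's basis it therefore equals its constant term.
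\end{remark}

\begin{proposition}\label{prop:sum}
If $f_i$ is a Bennequin invariant of $(M_i,\xi_i)$ for $i=1,2$, then $f_1\otimes f_2$ is a Bennequin invariant of the connected sum. If both are strong and $c_1(\xi_1)=c_1(\xi_2)=0$, then it is strong.
\end{proposition}

\begin{proof}
The invariant is defined by Theorem \ref{thm:GZ}. Each $L_{\tau\rho}$ is a union of Legendrian links $L_1\subset M_1$ and $L_2\subset M_2$, and its value is $f_1(L_1)f_2(L_2)$. Lemmas \ref{lem:gram} and \ref{lem:cut} give the first claim. If $L$ is null-homologous, so are $L_1$ and $L_2$. In the strong case the product then has degree at most $-|r(L_1)|-|r(L_2)|\le-|r(L_{\tau\rho})|$, and \eqref{eq:rot} gives the second claim.
\end{proof}

\section{The lens spaces $L(n,n-1)$}\label{sec:lens}

These lens spaces are universally tight, so an estimate for them is contained in \cite{C}. We give a direct construction in the form needed here.

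\subsection{The slide relations}
The complement of a standard neighborhood of the $\tb=-1$ unknot is a standard neighborhood $\N$ of another such unknot. Let $\ell$ and $\mer$ be the contact longitude and the meridian of $\N$. Its Seifert longitude is $\ell+\mer$. The smooth surgery slope defining $Y_n$ is $-n/(n-1)$. So $Y_n$ is obtained from $\N$ by attaching a $2$-handle along
\[
n(\ell+\mer)-(n-1)\mer=n\ell+\mer,
\]
followed by a $3$-handle.

View $\N$ as a thickened annulus $S^1\times[0,1]$, with $S^1$ horizontal. Tangles with one input on the bottom edge and one output on the top edge form a skein algebra under stacking. Let $\eta$ be the rising arc that winds once to the right. For $X\in\C$, let $X^f$ and $X^b$ denote $X$ placed in front of and behind the vertical arc. By \cite{M}, the algebra is commutative, it is spanned by the elements $\eta^kX^b$ with $k\in\Z$ and $X\in\C_0$, and
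\begin{equation}\label{eq:comm}
P_j^f-P_j^b=(s^j-s^{-j})\,\eta^j\qquad(j\ne0).
\end{equation}
The case $j<0$ follows from the case $j>0$ by a half turn about a vertical axis.

Let $\cl_f$ and $\cl_b$ close a tangle by an arc running straight down the front face and the back face, respectively, framed by $\partial\N$. Then
\[
\cl_f(\eta^kX^b)=\cl_f(\eta^k)X,\qquad \cl_b(\eta^kX^f)=\cl_b(\eta^k)X .
\]
The link $\cl_f(\eta^k)$ is the torus curve $k\ell+\mer$ with its torus framing. It equals $aA_k$ for $k>0$ and $\delta$ for $k=0$. For $k<0$ it is the mirror image of $aA_k$. In all cases $\cl_b(\eta^k)$ is the mirror image of $\cl_f(\eta^k)$.

The curve $n\ell+\mer$ is the union of the straight back arc and a front arc with $n$ turns. Hence the slide relations for $Y_n$ are
\begin{equation}\label{eq:slide}
\cl_f(\eta^ng)=\cl_b(g)\qquad\text{for all tangles }g.
\end{equation}

\subsection{A Gaussian solution}
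Adjoin roots $b=a^{1/n}$ and $u=s^{1/n}$. Define a $\K$-linear map $\omega:\C\to\Q(b,u)$ by letting $\omega(Q_\nu)$ be $w_\nu$ with $(a,s)$ replaced by $(b,u)$.

\begin{lemma}\label{lem:gauss}
The map $\omega$ respects the relations \eqref{eq:slide}.
\end{lemma}

\begin{proof}
Fix $g=\eta^kX^b$ with $X\in\C_0$. The value of $\omega$ on each side of \eqref{eq:slide} lies in $\Q(u)[b^{\pm1}]$. It suffices to compare the two values at $b=u^N$ for all large odd $N$.

Let $\ch$ be the substitution $a\mapsto s^N$, $P_j\mapsto x_1^j+\dots+x_N^j$. Put $\varrho_i=(N+1)/2-i$ and $D=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)x^{\sigma\varrho}$. Let $T_i$ be the substitution $x_i\mapsto sx_i$. Define a linear functional on Laurent polynomials by $\Gamma(x^v)=u^{-(v,v)}$ for $v\in\Z^N$.

\smallskip
\noindent{\it Step 1: a formula for $\omega$.} Identify $\nu$ with the highest weight in (Q4). Weyl's character formula gives
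\[
\Gamma(\ch(Q_\nu)D^2)=N!\,u^{-(\nu+\varrho,\nu+\varrho)-(\varrho,\varrho)}\,\big(\ch(Q_\nu)D\big)\big|_{x=u^{-2\varrho}} .
\]
In particular $\Gamma(D^2)\ne0$. We have $(\nu,\nu+2\varrho)=N|\nu|+2\ct(\nu)$. By \eqref{eq:AH}, the value of $\ch(Q_\nu)$ at $x=u^{-2\varrho}$ is $d_\nu$ evaluated at $(a,s)=(u^N,u)$. Hence for each fixed $Z\in\C_0[a^{\pm1}]$ and all large odd $N$,
\begin{equation}\label{eq:omega}
\omega(Z)|_{b=u^N}=\Gamma(\ch(Z)D^2)/\Gamma(D^2).
\end{equation}

\noindent{\it Step 2: the closures.} Put
\[
D_i=\frac{T_i^2D}{D}=\prod_{j\ne i}\frac{sx_i-s^{-1}x_j}{x_i-x_j}.
\]
Partial fractions give
\[
\prod_j\frac{1-s^{-1}tx_j}{1-stx_j}=s^{-2N}+zs^{-N}\sum_i\frac{D_i}{1-stx_i}.
\]
Comparing coefficients with \eqref{eq:AH} proves the first of the formulas
\begin{equation}\label{eq:cl}
\ch\cl_f(\eta^j)=\sum_i(sx_i)^j\,\frac{T_i^2D}{D},\qquad
\ch\cl_b(\eta^j)=\sum_i(s^{-1}x_i)^j\,\frac{T_i^{-2}D}{D}
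\end{equation}
for $j\geq0$. Inverting $s$ and all the $x_i$ fixes $D_i$, and gives the case $j<0$. The second formula is the mirror image of the first.

\smallskip
\noindent{\it Step 3: the relation.} Put $\hat g=x_1^k\,T_1^{-1}\ch(X)$. Use \eqref{eq:comm} to rewrite $g$ as $\sum_j\eta^jX_j^f$. Since
\[
(T_1-T_1^{-1})\ch(P_j)=(s^j-s^{-j})x_1^j,
\]
the same rewriting gives $\hat g=\sum_jx_1^j\,T_1\ch(X_j)$. Let $\Phi=\hat g\cdot(T_1D)(T_1^{-1}D)$. By \eqref{eq:cl} and the symmetry of $\Gamma$,
\begin{align*}
\Gamma\big(D^2\ch\cl_f(\eta^ng)\big)&=N\,\Gamma\big(T_1(x_1^n\Phi)\big),\\
\Gamma\big(D^2\ch\cl_b(g)\big)&=N\,\Gamma\big(T_1^{-1}\Phi\big).
\end{align*}
The right sides agree monomial by monomial, because $s=u^n$ implies
\[
s^{j+n}u^{-(j+n)^2}=s^{-j}u^{-j^2}.
\]
Now apply \eqref{eq:omega}.
\end{proof}

\begin{proposition}\label{prop:lens}
The contact manifold $Y_n$ has $c_1=0$ and has a strong Bennequin invariant.
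\end{proposition}

\begin{proof}
By (S2), the standard trivialization of $\xi|_\N$ extends over $Y_n$. By (S1), any Legendrian link $L$ can be moved into $\N$. Theorem \ref{thm:known}(2) and (Q1) express $L$ as a combination of the $Q_\nu$ with coefficients of degree at most $-|r(L)|$. Each $\omega(Q_\nu)$ lies in $\Q(u)[b^{-1}]$. So $\omega(L)$ has degree at most $-|r(L)|$ in $a$. By Lemma \ref{lem:gauss}, $\omega$ descends to $S(Y_n)$.

It remains to remove the roots. Map $\Q(u)((b^{-1}))$ to $\F$ by discarding the powers of $b$ that are not powers of $a$, and applying a $\Q(s)$-linear retraction $\Q(u)\to\Q(s)$ to the remaining coefficients. This map is $\F$-linear, fixes $1$, and does not raise degrees. Its composition with $\omega$ is the required invariant.
\end{proof}

\section{The HOMFLY-PT invariant after surgery}\label{sec:surgery}

Throughout this section, $f$ is a Bennequin invariant of $(M,\xi)$ and $\Lambda=\Lambda_1\cup\dots\cup\Lambda_m$ is a stabilized Legendrian link. Let $E$ be the complement of a standard neighborhood of $\Lambda$, and let $M'$ be the result of Legendrian surgery. Let $\gamma_i\subset\partial E$ be the surgery curve, oriented parallel to $\Lambda_i$. It represents the contact framing minus one.

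\subsection{The surgery series}
For a tuple of colors $\bnu=(\nu_1,\dots,\nu_m)$, put $|\bnu|=\sum|\nu_i|$, $w_\bnu=\prod w_{\nu_i}$ and $\Lambda(Q_\bnu)=\bigcup\Lambda_i(Q_{\nu_i})$. For a framed link $L\subset E$, define
\[
I(L)=\Big\{\bnu\ :\ [L]+\sum_i\alpha(\nu_i)[\gamma_i]=0\ \text{ in }H_1(E)\Big\}
\]
and
\begin{equation}\label{eq:Z}
Z(L)=\sum_{\bnu\in I(L)}w_\bnu\,f\big(L\cup\Lambda(Q_\bnu)\big).
\end{equation}
Note that $w_\nu\Lambda_i(Q_\nu)$ is $d_\nu$ times the $Q_\nu$-satellite taken with the surgery framing. Thus \eqref{eq:Z} is the usual Kirby color, summed over infinitely many simple objects.

\begin{lemma}\label{lem:decay}
For each framed link $L\subset E$ there is a constant $c$ such that
\[
\deg f\big(L\cup\Lambda(Q_\bnu)\big)\le c-|\bnu|\qquad\text{for all }\bnu .
\]
For $L=\emptyset$ one may take $c=0$.

Suppose further that an arc of $L$ runs parallel to a segment of $\Lambda_1$, in the same direction. Let $L_j$ result from inserting $j$ positive double braidings between the arc and the segment. Then a single constant $c$ works for all $L_j$ with $j\geq0$.
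\end{lemma}

\begin{proof}
Let $\Lambda^0$ be the Legendrian link obtained by removing one stabilization from each component. It is smoothly isotopic to $\Lambda$, and its contact framing is larger by one on each component. Carry $L$ along a smooth isotopy from $\Lambda$ to $\Lambda^0$, and approximate the result by a Legendrian link $L^0$ disjoint from $\Lambda^0$. Let $c$ be the total difference between the framing of $L$ and the contact framing of $L^0$. Then
\[
f\big(L\cup\Lambda(Q_\bnu)\big)=a^c\Big(\prod_i\theta_{\nu_i}^{-1}\Big)f\big(L^0\cup\Lambda^0(Q_\bnu)\big).
\]
The last factor has degree at most $0$, since its argument is a $\Q(s)$-linear combination of Legendrian links. This proves the first two claims.

For the last claim, arrange that the arc and the segment become two horizontal strands in the front of a Darboux chart, and keep them fixed during the approximation. Inserting $2j$ crossings between these strands gives a Legendrian link $L^0_j\cup\Lambda^0$ representing $L_j\cup\Lambda$. No cusps or self-crossings are added, so the framing difference is still $c$.
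\end{proof}

Since $\deg w_\bnu=0$, the series \eqref{eq:Z} converges in $\F$, and its terms may be rearranged freely. The skein relations preserve $[L]$, so $Z$ is a linear map $S(E)\to\F$. Moreover
\begin{equation}\label{eq:unit}
Z(\emptyset)\in1+a^{-1}\Q(s)[[a^{-1}]].
\end{equation}

\subsection{Invariance under handle slides}
The usual fusion argument rearranges a double sum over colors. Here that sum is infinite, and convergence of \eqref{eq:Z} alone does not justify the rearrangement. We need to show that the boundary terms tend to zero.

\begin{proposition}\label{prop:slide}
The map $Z$ descends to $S(M')$.
\end{proposition}

\begin{proof}
Let $L$ and $L'$ be the closures of a tangle by a short arc $\gamma'\subset\gamma_1$ and by the complementary arc $\gamma''$. By (Q1), reversing $\Lambda_1$ does not change $Z$. So we may assume that $L$ traverses $\gamma'$ in the direction of $\Lambda_1$. Then $[L']=[L]-[\gamma_1]$.

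Fix the colors $\nu_2,\dots,\nu_m$ and suppress them. It suffices to compare the sums over the first color. Let $t(\nu)$ and $t'(\nu)$ denote the terms of $Z(L)$ and $Z(L')$. If $\nu\to\nu'$, then $\alpha(\nu')=\alpha(\nu)+1$, so $\nu\in I(L)$ if and only if $\nu'\in I(L')$. We consider only such colors, and we give $\Lambda_1$ the surgery framing.

\smallskip
\noindent{\it Step 1: fusion.} For $\nu\to\nu'$, choose morphisms $p:V\otimes V_\nu\to V_{\nu'}$ and $\iota:V_{\nu'}\to V\otimes V_\nu$ with $p\iota=1$. Let $J(\nu,\nu')$ be obtained from $t(\nu)$ by inserting the projection $\iota p$ along $\gamma'$. It is $d_\nu$ times the value of a ribbon graph in which the short arc of $\Lambda_1$ has color $\nu'$ and the long arc has color $\nu$.

Bending the $V$-legs of $p$ and $\iota$ gives morphisms $\tilde p:V_\nu\to V^*\otimes V_{\nu'}$ and $\tilde\iota:V^*\otimes V_{\nu'}\to V_\nu$. Taking traces shows that $\tilde\iota\tilde p=d_{\nu'}/d_\nu$. So the projection of $V^*\otimes V_{\nu'}$ onto $V_\nu$ is $(d_\nu/d_{\nu'})\tilde p\tilde\iota$. Inserting it along $\gamma''$ in $t'(\nu')$ yields the same graph, again with coefficient $d_\nu$. Therefore
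\[
t(\nu)=\sum_{\nu':\,\nu\to\nu'}J(\nu,\nu'),\qquad t'(\nu')=\sum_{\nu:\,\nu\to\nu'}J(\nu,\nu').
\]
Split $t(\nu)=J^+(\nu)+J^-(\nu)$ according to whether $|\nu'|=|\nu|+1$ or $|\nu'|=|\nu|-1$. For every $q\geq0$,
\begin{equation}\label{eq:flux}
\sum_{|\nu|\le q}t(\nu)-\sum_{|\nu'|\le q}t'(\nu')=\sum_{|\nu|=q}J^+(\nu)-\sum_{|\nu|=q+1}J^-(\nu).
\end{equation}

\noindent{\it Step 2: the boundary terms.} The positive double braiding $\beta$ of $V\otimes V_\nu$ acts on $V_{\nu'}$ by $x_{\nu'}=\theta_{\nu'}/(a\theta_\nu)$. If a box of content $e$ is added to $\lambda$, this is $s^{2e}$. If a box of content $e$ is removed from $\mu$, it is $a^{-2}s^{-2e}$. The boxes that can be added to $\lambda$ have distinct contents. Hence, when $|\nu'|=|\nu|+1$, every difference $x_{\nu'}-x_{\nu''}$ with $\nu\to\nu''$ and $\nu''\ne\nu'$ has degree exactly $0$. The projection onto $V_{\nu'}$ is
\[
\prod_{\nu''\ne\nu'}\frac{\beta-x_{\nu''}}{x_{\nu'}-x_{\nu''}},
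\]
which is a polynomial in $\beta$ whose coefficients have degree at most $0$.

Inserting $\beta^j$ replaces $L$ by the link $L_j$ of Lemma \ref{lem:decay}. That lemma gives $\deg J^+(\nu)\le c-|\nu|$, with $c$ independent of $\nu$. The same bound holds for $t(\nu)$, and hence for $J^-(\nu)$. So the right side of \eqref{eq:flux} tends to $0$ as $q\to\infty$, and $Z(L)=Z(L')$.
\end{proof}

\begin{theorem}\label{thm:surgery}
The map $f'=Z/Z(\emptyset)$ is a Bennequin invariant of $M'$. If $f$ is strong and $c_1(\xi)=0$, then $f'$ is strong.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:slide} and \eqref{eq:unit}, $f'$ is a HOMFLY-PT invariant and $\deg f'(L)=\deg Z(L)$. By (S1), any Legendrian link $L\subset M'$ may be moved into $E$. Then $L\cup\Lambda(Q_\bnu)$ is a $\Q(s)$-linear combination of Legendrian links in $M$. So every term of \eqref{eq:Z} has degree at most $0$.

For the second claim, fix a trivialization of $\xi$ and a tuple $\bnu\in I(L)$. By (Q2), the Legendrian links just mentioned are null-homologous in $M$, and all have rotation number
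\[
r_\bnu=r(L)+\sum_i\alpha(\nu_i)\,r(\Lambda_i).
\]
So the corresponding term has degree at most $-|r_\bnu|$.

Choose a $2$-chain in $E$ with boundary $L+\sum\alpha(\nu_i)\gamma_i$. The number $r_\bnu$ is the relative Euler number of $\xi$ on this chain, taken with the tangent field along $L$ and the direction of $\Lambda_i$ along $\gamma_i$. Capping off with meridian disks of the new solid tori gives a class $\Sigma\in H_2(M',L)$. By (S2) the disks contribute nothing to the Euler number. Hence $r_\bnu=r(L,\Sigma)$, and $|r_\bnu|\geq r_{\min}(L)$.
\end{proof}

\begin{remark}
The invariant $f'$ vanishes on links that are not null-homologous. Replacing $0$ by another class of $H_1(E)$ in the definition of $I(L)$ gives functionals supported on the other homology classes of $M'$. By the same proofs they have degree at most $0$ on Legendrian links.
\end{remark}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:closed}}
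By Lemma \ref{lem:chain}, each manifold in Theorem \ref{thm:main} is Legendrian surgery on a stabilized link in
\[
\Mk\,\#\,Y_{n_1}\#\cdots\#\,Y_{n_l}.
\]
This connected sum has $c_1=0$. It has a strong Bennequin invariant by Theorem \ref{thm:sum} and Propositions \ref{prop:sum} and \ref{prop:lens}. Theorem \ref{thm:surgery} now proves Theorem \ref{thm:main}.

For Theorem \ref{thm:closed}, connected sums are covered by Proposition \ref{prop:sum}. Surgeries are covered by Lemma \ref{lem:chain}, Propositions \ref{prop:sum} and \ref{prop:lens}, and the first part of Theorem \ref{thm:surgery}. \qed

\begin{corollary}\label{cor:ruling}
Let $M'$ be Legendrian surgery on a stabilized link $\Lambda\subset\Mk$, and let $L\subset E$ be Legendrian. The constant term of $f'(L)$ is the finite sum
\[
\mathcal{R}_L=\sum_{\bnu\in I(L)}\Big(\prod_i\overline w_{\nu_i}\Big)R^2_{L\cup\Lambda(Q_\bnu)}(z),
\]
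where $R^2$ is extended linearly. Consequently $\mathcal R_L$ is an invariant of Legendrian isotopy in $M'$. If $\mathcal R_L\ne0$, then $L$ maximizes $\tb$ in its link type.
\end{corollary}

\begin{proof}
Take constant terms in \eqref{eq:Z}, using Theorem \ref{thm:sum} and \eqref{eq:unit}. By Lemma \ref{lem:decay}, the terms with $|\bnu|>c$ vanish. If $\mathcal R_L\neq0$, then $L$ is null-homologous and $\tb(L)=-\deg\widetilde{f'}_L$, which is the largest value allowed by \eqref{eq:est}.
\end{proof}

\subsection{Computation}

\begin{example}\label{ex:pole}
In $\#^2(S^1\times S^2)$, let $L$ have four strands, directed right, left, left, right from top to bottom. The upper two pass through one handle and the lower two through the other. The front has no cusps and has a single crossing, between the middle strands. At each handle $G$ is the scalar $(1-a^{-2})/z$, and the capped link is the unknot with $\tb=-1$. So \eqref{eq:formula} gives
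\[
f(L)=\frac{z}{1-a^{-2}}=z+za^{-2}+\cdots .
\]
The only ruling of $L$ has a switch at the crossing, so $R^2_L=z$, as Theorem \ref{thm:sum} predicts.
\end{example}

\begin{example}\label{ex:lens}
Let $\Lambda\subset S^3$ be any Legendrian unknot with $\tb=1-p$, where $p\geq3$. Then $M'=L(p,1)$, and the contact structure is virtually overtwisted when $\Lambda$ has stabilizations of both signs. Let $L$ consist of two unlinked standard Legendrian meridians with opposite orientations. Then
\[
f'(L)=a^{-2}\,\frac{\sum c_{\lambda,\mu}\,c_{\mu,\lambda}\,d_\nu^2\,\theta_\nu^{-p}}{\sum d_\nu^2\,\theta_\nu^{-p}},
\]
with both sums over $\nu=(\lambda,\mu)$ such that $|\lambda|=|\mu|$. Here $\deg d_\nu^2\theta_\nu^{-p}=(2-p)|\nu|$ and $\deg c_\nu\le1$. Only the empty color contributes to the constant term, so $\mathcal R_L=z^{-2}$. The estimate \eqref{eq:est} is therefore sharp for this link, whose components are homotopically nontrivial.
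\end{example}

\begin{remark}\label{rem:end}
The series \eqref{eq:Z} can diverge if $\Lambda$ is not stabilized. For $p=2$ in Example \ref{ex:lens}, every term of the denominator has degree $0$. Nevertheless $L(2,1)=Y_2$ has a Bennequin invariant by Proposition \ref{prop:lens}, so divergence does not rule out existence. Whether every Stein fillable contact $3$-manifold has a Bennequin invariant remains open.
\end{remark}

\end{document}
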